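\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ch}{\hat c}
\newcommand{\Dh}{\hat D}

\begin{document}

\title{Transforming metrics on a transcendental class\\ to the Okounkov body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Witt Nystr\"om expressed the Monge-Amp\`ere energy of two continuous metrics on a big line bundle as an integral of their Chebyshev transforms over the Okounkov body. We define the Chebyshev transform for every big $(1,1)$-class on a compact K\"ahler manifold, as proposed by Darvas-Reboulet-Witt Nystr\"om-Xia-Zhang, and prove the energy formula in this generality. One of the two metrics may be arbitrarily singular, so that finite energy becomes an integrability condition on the Okounkov body. For two metrics sharing an arbitrary singularity type we prove an inequality. It is an equality for singularities of H\"older type, in particular for analytic singularities, but it can be strict even for metrics of full mass.
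\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{WN14} Witt Nystr\"om attached to each continuous metric $\psi$ on a big line bundle $L$, over a projective manifold of dimension $n$, a convex function $c[\psi]$ called its Chebyshev transform. It lives on the interior of the Okounkov body $\Delta(L)$ of \cite{KK,LM}. His main theorem computes the metric volume of a pair of metrics from their transforms. By Berman-Boucksom \cite{BB} the metric volume is the Monge-Amp\`ere energy of the psh envelopes, so the theorem reads
\begin{equation}\label{old}
\E(P(\psi),P(\varphi))=n!\int_{\Delta(L)^\circ}(c[\varphi]-c[\psi])\,da.
\end{equation}

The construction has since been carried over to arithmetic geometry by Yuan \cite{Yuan}, to filtered and normed graded linear series by Boucksom-Chen \cite{BC} and Chen-Maclean \cite{CM}, and to sections lying in multiplier ideals by Xia \cite{Xia}. Its behaviour along geodesics was studied by Jin-Rubinstein \cite{JR}. All these works rely on holomorphic sections.

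The left-hand side of (\ref{old}) makes sense for any big class on a compact K\"ahler manifold. So does the domain of integration: Deng \cite{Deng} defined the Okounkov body of such a class, and Darvas-Reboulet-Witt Nystr\"om-Xia-Zhang \cite{DRWXZ} proved that it has the expected volume. In the introduction of \cite{DRWXZ} they propose looking for a transcendental Chebyshev transform. In this paper we construct it and prove (\ref{old}) for it. We also remove the assumption that the metrics are continuous.

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, let $\xi\in H^{1,1}(X,\R)$ be big, and fix a smooth form $\theta\in\xi$. By a \emph{metric} we mean an upper semicontinuous function $\psi:X\to[-\infty,\infty)$. If $\theta$ is the curvature of a hermitian metric $h_0$ on a line bundle, $\psi$ stands for $h_0e^{-\psi}$. Continuous metrics are real valued. A metric is \emph{psh} if it is $\theta$-psh and not identically $-\infty$. We write $P(\psi)$ for the largest psh metric below $\psi$, or for $-\infty$ if there is none.

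Fix a flag of connected compact submanifolds
$$X=Y_0\supset Y_1\supset\dots\supset Y_n=\{p\},\qquad \dim Y_i=n-i.$$
Such a flag always exists after blowing up a point, which changes neither the psh metrics nor their energies. Let $\Delta(\xi)$ be the corresponding Okounkov body. On $Y_{i-1}$ let $g_i=\log|s_i|^2\le0$, where $s_i$ is a defining section of $Y_i$, measured in a smooth hermitian metric.

We first describe what replaces a section of the form $z^{ka}+\text{higher order terms}$. Given a psh metric $u$ and $a\in\R^n_+=[0,\infty)^n$, form successively
\begin{equation}\label{exponent}
w_1=u-a_1g_1,\qquad w_{i+1}=w_i|_{Y_i}-a_{i+1}g_{i+1}.
\end{equation}
We say that $u$ has \emph{exponent} $a$ if each $w_i$ extends across $Y_i$ to a quasi-psh function on $Y_{i-1}$, and $w_n(p)>-\infty$. We call $u$ \emph{monic} if moreover $w_n(p)=0$. For $\psi$ continuous and $a\in\Delta(\xi)^\circ$ put
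\begin{equation}\label{def}
c[\psi](a):=\inf\Big\{\sup_X(u-\psi):\ u\text{ psh and monic, with exponent }a\Big\}.
\end{equation}
For a general metric, $c[\psi]$ is the supremum of $c[\psi']$ over all continuous $\psi'\ge\psi$.

\begin{theorem}\label{transform}
For every metric $\psi$ the function $c[\psi]:\Delta(\xi)^\circ\to(-\infty,\infty]$ is convex. It is finite if $\psi$ is continuous, or psh with minimal singularities. For a continuous metric on a big line bundle over a projective manifold it is the Chebyshev transform of \cite{WN14}.
\end{theorem}

Here is the main theorem.

\begin{theorem}\label{main}
Let $\xi$ be a big class on a compact K\"ahler manifold. Let $\varphi$ be a continuous metric, or a psh metric with minimal singularities. Then for every metric $\psi$,
\begin{equation}\label{formula}
\E(P(\psi),P(\varphi))=n!\int_{\Delta(\xi)^\circ}(c[\varphi]-c[\psi])\,da,
\end{equation}
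as an equality in $[-\infty,\infty)$.
\end{theorem}

Let $V:=P(0)$, and let $d_1$ be the distance on psh metrics of finite energy studied in \cite{DDL3}.

\begin{corollary}\label{finite}
A psh metric $\psi$ has finite energy if and only if $c[\psi]-c[V]$ is integrable on $\Delta(\xi)^\circ$. If $\psi$ and $\varphi$ have finite energy, then
$$n!\int_{\Delta(\xi)^\circ}|c[\psi]-c[\varphi]|\,da\le d_1(\psi,\varphi),$$
with equality when $\psi\le\varphi$.
\end{corollary}

The proof of (\ref{old}) in \cite{WN14} computes a Gram determinant on $H^0(kL)$ in a triangular basis, which cannot be done here. We use instead the following inequality, in which no assumption is made on the singularities. Let $D(\psi)\subseteq\Delta(\xi)^\circ$ be the convex set where $c[\psi]$ is finite.

\begin{theorem}\label{ineq}
If $\psi$ and $\varphi$ are psh metrics and $\psi\le\varphi\le\psi+C$ for a constant $C$, then
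$$n!\int_{D(\psi)}(c[\psi]-c[\varphi])\,da\le\E(\varphi,\psi).$$
In particular $n!\,\vol(D(\psi))\le\int_X\MA(\psi)$.
\end{theorem}

We prove this by induction along the flag. To pass from $X$ to $Y_1$ we follow two geodesic rays into the normal bundle of $Y_1$. These rays come from Ross-Witt Nystr\"om \cite{RW} and Witt Nystr\"om \cite{WN21}. The relation between iterated degenerations and Okounkov bodies appears in \cite{WN18,DRWXZ}. The volume identity of \cite{DRWXZ}, which we use and do not reprove, then turns the inequality into (\ref{formula}).

It is natural to ask whether Theorem \ref{ineq} is always an equality, that is, whether the reference metric in Theorem \ref{main} may be arbitrary as well. The answer is no, and the only obstruction is a loss of volume.

\begin{theorem}\label{prescribed}
Let $\varphi$ be a psh metric.
\begin{enumerate}
\item The formula
$$\E(\psi,\varphi)=n!\int_{D(\varphi)}(c[\varphi]-c[\psi])\,da$$
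holds for all psh $\psi\le\varphi+O(1)$ if and only if $n!\,\vol(D(\varphi))=\int_X\MA(\varphi)$.
\item This condition holds if $\varphi=\rho+O(1)$ with $e^\rho$ H\"older continuous. In particular it holds if $\varphi$ has analytic singularities.
\item On $\mathcal O(1)\to\mathbb P^1$ there is a psh metric $\varphi$ of full Monge-Amp\`ere mass with $D(\varphi)=\emptyset$.
\end{enumerate}
\end{theorem}

The closest earlier result with prescribed singularities is \cite[Theorem C]{Xia}, for continuous metrics on line bundles. Xia's transform is built from multiplier ideals, and we make no claim about how it compares with ours for general singularities.

\subsection{Organization}

Sections \ref{energy} and \ref{body} collect the known results that we need. In Section \ref{cheb} we show that the Chebyshev transform can be computed one step of the flag at a time. Section \ref{slice} contains the estimate for one such step. Theorems \ref{main} and \ref{ineq} are proved in Section \ref{proofmain}, and Theorem \ref{prescribed} in Section \ref{sing}. In Section \ref{previous} we return to line bundles and finish the proof of Theorem \ref{transform}.

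\section{The Monge-Amp\`ere energy}\label{energy}

We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and write $\theta_u=\theta+dd^cu$. Products of currents are non-pluripolar \cite{BEGZ}, and $\MA(u)=\theta_u^n$. These products are multilinear, local in the plurifine topology, and put no mass on pluripolar sets. By the monotonicity theorem \cite{WN19}, $u\le v+O(1)$ implies $\int\MA(u)\le\int\MA(v)$. A psh metric $u$ has \emph{minimal singularities} if $u=V+O(1)$, and then $\int\MA(u)=\vol(\xi)$. On a point, psh metrics are real numbers and $\MA$ is the unit mass.

For psh metrics with $\psi=\varphi+O(1)$ let
$$\E(\psi,\varphi):=\frac1{n+1}\sum_{j=0}^n\int_X(\psi-\varphi)\,\theta_\psi^j\wedge\theta_\varphi^{n-j}.$$
This is antisymmetric, and by multilinearity
\begin{equation}\label{path}
\E(\varphi,\psi)=\int_0^1ds\int_X(\varphi-\psi)\,\MA((1-s)\psi+s\varphi).
\end{equation}
If only $\psi\le\varphi+O(1)$, we let $\E(\psi,\varphi):=\liminf_{t\to\infty}\E(\max(\psi,\varphi-t),\varphi)$. A psh metric $\psi$ has \emph{finite energy} if $\E(\psi,V)>-\infty$.

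A family $u_t$ is a \emph{subgeodesic} if $(y,\zeta)\mapsto u_{\mathrm{Re}\,\zeta}(y)$ is psh with respect to the pullback of $\theta$. The following facts concern psh metrics with minimal singularities.

\begin{itemize}
\item[(E1)] If $u_j$ decreases to $u$, and $h$ is a difference of two such metrics, then $\int h\,\MA(u_j)\to\int h\,\MA(u)$. This is Bedford-Taylor convergence \cite{BT} on a Zariski open set, combined with the constancy of the total mass; see \cite{BEGZ}.
\item[(E2)] If $w=P(\min(u,v))$, then $\MA(w)$ is carried by $\{w=\min(u,v)\}$ \cite[Lemma 3.7]{DDL2}.
\item[(E3)] We have $\E(u,v)=\E(u,V)-\E(v,V)$, and $\E(\cdot,V)$ is convex along subgeodesics. Any $u_0,u_T$ are joined by a largest subgeodesic, called the geodesic, and $\E(\cdot,V)$ is affine along it. See \cite{BB} and \cite[Section 3]{DDL1}.
\end{itemize}

A quasi-psh function $w$ is a \emph{K\"ahler potential} for $\theta$ if $\theta_w\ge\gamma\omega$ for some $\gamma>0$; it may be singular. We need Demailly's regularization theorem in the following form.

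\begin{theorem}[{\cite[Proposition 3.7]{Dem}}]\label{demailly}
If $\theta_w\ge\gamma\omega$, there are quasi-psh functions $w^{(m)}$ with analytic singularities, numbers $\varepsilon_m\to0$ and a constant $C$ such that $\theta+dd^cw^{(m)}\ge(\gamma-\varepsilon_m)\omega$ and
$$w(y)\le w^{(m)}(y)\le\sup_{B(y,r)}w+C\Big(\frac{|\log r|}m+r+\varepsilon_m\Big)$$
for all $y\in X$ and all small $r$.
\end{theorem}

These functions have \emph{gentle} analytic singularities in the sense of \cite[Section 2]{DRWXZ}. In particular a positive power of $e^{w^{(m)}}$ is smooth, so $e^{w^{(m)}}$ is H\"older continuous.

\begin{lemma}\label{reg}
Let $\rho,g\le0$ be finite on a dense open set, with $e^\rho$ and $e^g$ H\"older continuous. Let $w$ be as above, and assume that $w+ag\le\rho$ for some $a\ge0$. Then for each $\delta\in(0,1)$ and all large $m$,
$$w^{(m)}+(a+\delta)g\le(1-\delta)\rho+\delta.$$
\end{lemma}

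\begin{proof}
Let $\sigma$ be a common H\"older exponent. At a point $y$ where $\rho$ and $g$ are finite take $r=r_0e^{(\rho+g)(y)/\sigma}$. On $B(y,r)$ both $\rho$ and $g$ oscillate by $O(r_0^\sigma)$, uniformly in $y$. So for a small fixed $r_0$ and large $m$, Theorem \ref{demailly} gives
$$w^{(m)}\le\rho-ag+\delta-\frac{C}{m\sigma}(\rho+g)\le\rho-ag+\delta-\delta(\rho+g)$$
at all such $y$. The inequality of the lemma extends to $X$ since the exponentials of both sides are continuous.
\end{proof}

\section{The Okounkov body of a big class}\label{body}

A psh metric $u$ has \emph{analytic singularities} if locally $u=b\log\sum|f_j|^2+O(1)$ with $f_j$ holomorphic and $b\ge0$ rational. Such a metric has an exponent $\nu(u)$: at each step of (\ref{exponent}) one subtracts the generic Lelong number, and the restriction again has analytic singularities. The Okounkov body $\Delta(\xi)$ is the closure of the set of these exponents. It is a convex body, equal to $\Delta(L)$ when $\xi=c_1(L)$ \cite{Deng}.

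\begin{theorem}[\cite{DRWXZ}]\label{volume}
We have $n!\,\vol(\Delta(\xi))=\vol(\xi)$. Moreover, if $u_0$ is a K\"ahler potential with gentle analytic singularities, the closure of
$$\{\nu(u):\ u\le u_0+O(1),\ u\text{ psh with analytic singularities}\}$$
is a convex body of volume $\frac1{n!}\int_X\MA(u_0)$.
\end{theorem}

The first statement is \cite[Theorem 1.1]{DRWXZ}. The second is the volume identity for partial Okounkov bodies, proved there along with the first; see also \cite[Section 10.4]{Xia2}. We use it only for Theorem \ref{prescribed}(2).

\begin{remark}
In \cite{LM} the $Y_i$ are irreducible subvarieties which need only be smooth at $p$. Blow-ups with centers away from $p$ make them smooth, so our results cover such flags. A mere germ of a flag is not enough, even for line bundles. If $z_1=y-e^x+1$ near the origin of $\C^2\subset\mathbb P^2$, no nonzero polynomial vanishes on $\{z_1=0\}$, and the resulting body has no interior.
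\end{remark}

\section{The Chebyshev transform}\label{cheb}

\subsection{Chains and envelopes}

Write $dd^cg_i=[Y_i]-\eta_i$ with $\eta_i$ smooth. For $a\in\R^n_+$ let
$$\theta_i^a:=(\theta-a_1\eta_1-\dots-a_i\eta_i)|_{Y_{i-1}}.$$
We relax the equalities in (\ref{exponent}) to inequalities.

\begin{definition}
An $a$-chain below a metric $\psi$ is a sequence $w_1,\dots,w_n$, where $w_i$ is $\theta_i^a$-psh on $Y_{i-1}$, such that with $w_0:=\psi$
$$w_i+a_ig_i\le w_{i-1}\quad\text{on }Y_{i-1},\qquad i=1,\dots,n.$$
We let $\ch[\psi](a)$ be the infimum of $-w_n(p)$ over these chains, and we put $\Dh(\psi):=\{a\in\R^n_+:\ch[\psi](a)<\infty\}$. On a point, $\ch[\psi]=-\psi$.
\end{definition}

Convex combinations of chains are chains, so $\ch[\psi]$ is convex. It is decreasing in $\psi$, and
$$\ch[\psi+C]=\ch[\psi]-C,\qquad \ch[\psi]=\ch[P(\psi)].$$
In particular $\Dh(\psi)$ does not change when $\psi$ changes by $O(1)$. If $u\le\psi$ has exponent $a$, then (\ref{exponent}) is an $a$-chain below $\psi$. A convex set contains the interior of its closure, and hence
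\begin{equation}\label{inclusion}
\Delta(\xi)^\circ\subseteq\Dh(V).
\end{equation}

Write $Y,g,\eta$ for $Y_1,g_1,\eta_1$. For $\lambda\ge0$ let
$$P_\lambda\psi:=\sup\{w:\ w\text{ is }(\theta-\lambda\eta)\text{-psh},\ w+\lambda g\le\psi\},\qquad R_\lambda\psi:=(P_\lambda\psi)|_Y.$$
The competitors are uniformly bounded above on a ball disjoint from $Y$, and therefore on $X$. Since $\psi$ is upper semicontinuous, the regularized supremum is again a competitor. Thus $P_\lambda\psi$ is $(\theta-\lambda\eta)$-psh or identically $-\infty$. As $\int\eta\wedge\omega^{n-1}>0$, there is a number $\Lambda$ such that $P_\lambda\psi\equiv-\infty$ for all $\lambda>\Lambda$.

The best choice of $w_1$ in a chain is $P_{a_1}\psi$. So
\begin{equation}\label{recursion}
\ch[\psi](\lambda,a')=\ch_Y[R_\lambda\psi](a'),
\end{equation}
where the right-hand side refers to the form $(\theta-\lambda\eta)|_Y$ and the rest of the flag. Iterating shows that $\ch[\psi]>-\infty$. For ample line bundles and $\lambda=0$, an identity of this kind is proved in \cite[Section 11]{WN14}.

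\begin{lemma}\label{envelope}
\begin{enumerate}
\item The function $(\lambda,y)\mapsto P_\lambda\psi(y)$ is concave in $\lambda$ and jointly upper semicontinuous on $[0,\infty)\times X$.
\item If metrics $\psi_j$ decrease to $\psi$, then $\ch[\psi_j]$ increases to $\ch[\psi]$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Concavity follows by taking convex combinations of competitors. Let $(\lambda_j,y_j)\to(\lambda,y)$, with $P_{\lambda_j}\psi(y_j)$ tending to a limit $\ell>-\infty$. The functions $P_{\lambda_j}\psi$ are uniformly bounded above, so a subsequence converges in $L^1$ to a competitor $w$ for $P_\lambda\psi$. By Hartogs' lemma $\ell\le w(y)\le P_\lambda\psi(y)$.

For (2), the decreasing limit of $P_\lambda\psi_j$ dominates $P_\lambda\psi$, and it is either $-\infty$ or a competitor for $P_\lambda\psi$. So the two agree everywhere, and $R_\lambda\psi_j$ decreases to $R_\lambda\psi$. Now use (\ref{recursion}) and induction on $n$.
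\end{proof}

\subsection{An extension lemma}

To compare $\ch$ with $c$ we must turn a chain into a single psh metric on $X$. We adapt the gluing argument of Collins-Tosatti \cite{CT} and its H\"older version in \cite{DRWXZ}. Those results, like the general extension theorem of \cite{NPSWZ}, assume a positive background form. Here the class is only big, and we need an upper bound by a singular function.

\begin{lemma}\label{extension}
Let $\dim Y\ge1$ and $0<\varepsilon<1$. Let $w\le0$ be such that $(1-\varepsilon)w$ is a K\"ahler potential for $\theta$, and let $v\le w|_Y$ be a K\"ahler potential for $\theta|_Y$. Assume that $e^w$ and $e^v$ are H\"older continuous. Then there is a K\"ahler potential $W$ for $\theta$, with $e^W$ H\"older continuous, such that
$$W|_Y=v,\qquad W\le(1-\varepsilon)w+\varepsilon.$$
\end{lemma}

\begin{proof}
Choose finitely many charts $U_j=\{|z_1|<1,|z'|<3\}$, each relatively compact in a larger chart in which $Y=\{z_1=0\}$ and $\theta=dd^cq_j$. We choose them so that the sets $U_j'=U_j\cap\{|z'|<1\}$ cover $Y$. Let $\pi_j(z)=(0,z')$. Take a smooth function $\chi(z')\le0$ which is $0$ for $|z'|\le1$ and $-1$ for $|z'|\ge2$. For small $\kappa>0$,
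$$v_j:=(v+q_j)\circ\pi_j-q_j+|z_1|^2+\kappa\chi(z')$$
is a K\"ahler potential for $\theta$ on $U_j$. The distance to $Y$ is comparable to $e^{g/2}$, so $v_j=v\circ\pi_j+\kappa\chi+O(e^{g/2})$. By H\"older continuity there is a $\sigma>0$ with
$$e^{v\circ\pi_j}\le e^{w}+Ce^{2\sigma g},\qquad e^{v\circ\pi_j}\le e^{v\circ\pi_k}+Ce^{2\sigma g}.$$
Apply the inequality $x+y\le\max((1+b)x,(1+b^{-1})y)$ with a small $b>0$. For $R$ large we obtain, on $\{g\le-R\}$,
\begin{align}
v_j&\le\max(w+\varepsilon/2,\sigma g)&&\text{on }U_j,\label{glue1}\\
v_j&\le\max(v_k,\sigma g)&&\text{on }(U_j\cap\{|z'|\ge2\})\cap U_k'.\label{glue2}
\end{align}
We also take $R$ so large that $\{g\le-R\}$ is covered by the $U_k'$ and avoids the faces $|z_1|=1$ of the charts.

Choose $0<\delta\le\min(\varepsilon\sigma,\varepsilon/(2R))$ so small that
$$h:=(1-\varepsilon)w+\delta g+\varepsilon$$
is a K\"ahler potential. Consider the open set $N=\{g<-R,\ \sigma g<w\}$. On $\overline N$ we have $h\ge\sigma g+\varepsilon$, and $v_j\le w+\varepsilon/2$ by (\ref{glue1}). At a point of $\partial N$ either $g=-R$ or $\sigma g=w$. In both cases $h\ge w+\varepsilon/2\ge v_j$.

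Let $W:=\max(h,\max_jv_j)$ on $\overline N$, where $j$ runs over the charts containing the point. Let $W:=h$ outside $N$. The two definitions agree on $\partial N$. By (\ref{glue2}) and $h\ge\sigma g$, the function $v_j$ can be dropped from the maximum where $|z'|\ge2$. So locally on $\overline N$, $W$ is the maximum of a fixed finite set of K\"ahler potentials with H\"older exponentials. It follows that $e^W$ is H\"older continuous on $X$, and that $W$ is a K\"ahler potential, by the gluing lemma for psh functions. The upper bound holds for $h$ and for each $v_j$, hence for $W$.

On $Y$ we have $h=-\infty$. Thus $W=\max_jv_j=v$ on $Y\cap N$. On $Y\setminus N$ we have $w=-\infty$, and so $W=v=-\infty$.
\end{proof}

\subsection{Chains compute the transform}

\begin{proposition}\label{agree}
For every metric $\psi$ we have $c[\psi]=\ch[\psi]$ on $\Delta(\xi)^\circ$.
\end{proposition}

\begin{proof}
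By Lemma \ref{envelope}(2) it is enough to treat continuous $\psi$. Both transforms are $1$-Lipschitz for the supremum norm, so we may assume that $\psi$ is smooth. Clearly $\ch[\psi]\le c[\psi]$. The infimum in (\ref{def}) is convex in $a$ and finite at every $\nu(u)$. Hence $c[\psi]$ is finite and continuous on $\Delta(\xi)^\circ$.

Let $a\in\Delta(\xi)^\circ$, and let $(w_i)$ be an $a$-chain below $\psi$ with $w_n(p)>-\infty$. We must show that $c[\psi](a)\le-w_n(p)$. A K\"ahler potential $u\le\psi$ with analytic singularities gives, by (\ref{exponent}), a chain consisting of K\"ahler potentials. Take a convex combination in which this chain has small weight. By continuity of $c[\psi]$, we may thus assume that $\theta_i^a+dd^cw_i\ge\gamma\omega$ for all $i$ and some $\gamma>0$. After subtracting a common constant, $\psi\le0$ and $w_i\le-1$.

Let $\delta>0$ be small and $b=a+(\delta,\dots,\delta)$. Put $w_0'=\psi$. Applying Lemma \ref{reg} for $i=1,\dots,n$ in turn, with $\rho=w'_{i-1}|_{Y_{i-1}}$, we find functions $w_i'$ with H\"older exponentials such that $w_i\le w_i'\le0$ and
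$$\theta_i^a+dd^cw_i'\ge\gamma\omega/2,\qquad w_i'+b_ig_i\le(1-\delta)w'_{i-1}+\delta.$$
If $\delta$ is small in terms of $\gamma$ and the fixed forms, then $(1-s)w_i'$ is a K\"ahler potential for $\theta_i^b$ whenever $0\le s\le2n\delta$.

Put $\delta_i=2(n-i)\delta$. By descending induction we construct K\"ahler potentials $W_i$ for $\theta_i^b$, with H\"older exponentials, such that
$$W_i\le(1-\delta_i)w_i'+\delta_i.$$
Start with $W_n=w_n'$. Given $W_{i+1}$, the function $v=W_{i+1}+b_{i+1}g_{i+1}$ is a K\"ahler potential for $\theta_i^b|_{Y_i}$ with H\"older exponential. Since $g_{i+1}\le0$ and $w_i'\le0$,
\begin{equation}\label{descend}
v\le(1-\delta_{i+1}-\delta)w_i'+\delta_{i+1}+\delta\quad\text{on }Y_i.
\end{equation}
Apply Lemma \ref{extension} on $Y_{i-1}$, with $\varepsilon=\delta$, to $v-\delta_{i+1}-\delta$ and $(1-\delta_{i+1}-\delta)w_i'$. Adding back the constant gives $W_i$ with the required bound, and with $W_i|_{Y_i}=v$.

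Finally let $u=W_1+b_1g_1$. This is a psh metric with exponent $b$, and the sequence (\ref{exponent}) attached to it is $(W_i)$. The estimate (\ref{descend}) with $i=0$ gives $u\le\psi+C\delta$, with $C$ independent of $\delta$. Since $W_n(p)\ge w_n(p)$, we get $c[\psi](b)\le-w_n(p)+C\delta$. Now let $\delta\to0$.
\end{proof}

Together with (\ref{inclusion}), this proves the first two assertions of Theorem \ref{transform}.

\section{Slicing along a hypersurface}\label{slice}

In this section $\psi\le\varphi\le\psi+C$ are psh metrics with minimal singularities. By concavity the set of $\lambda\ge0$ with $R_\lambda\psi\not\equiv-\infty$ is an interval. Let $I$ be its interior. Our aim is the following estimate.

\begin{proposition}\label{onestep}
For $\lambda\in I$ the class of $(\theta-\lambda\eta)|_Y$ is big, and
$$n\int_Id\lambda\int_Y(R_\lambda\varphi-R_\lambda\psi)\,\MA(R_\lambda\psi)\le\int_X(\varphi-\psi)\,\MA(\psi).$$
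\end{proposition}

\subsection{Two parallel rays}

Put $\psi_\lambda=P_\lambda\psi+\lambda g$, and define $\varphi_\lambda$ in the same way. Let
$$u_t:=\max_{0\le\lambda\le\Lambda}(\psi_\lambda+\lambda t),\qquad v_t:=\max_{0\le\lambda\le\Lambda}(\varphi_\lambda+\lambda t).$$
By Lemma \ref{envelope} these functions are upper semicontinuous in $(y,t)$, so they are subgeodesics. For $t\le0$ they equal $\psi$ and $\varphi$. For $t\ge0$,
$$\psi\le u_t\le\psi+\Lambda t,\qquad u_t\le v_t\le u_t+C.$$

\begin{lemma}\label{rays}
For $t\ge0$ we have $\int_X(v_t-u_t)\,\MA(u_t)\le\int_X(\varphi-\psi)\,\MA(\psi)$.
\end{lemma}

\begin{proof}
We first recall why $u_t$ is a geodesic; compare \cite{RW}. Since $\psi_\lambda$ is concave and upper semicontinuous in $\lambda$, Legendre duality gives
$$\inf_{t>0}(u_t-\lambda t)=\psi_\lambda\quad\text{on }X\setminus Y,\qquad\lambda\ge0.$$
Fix $T>0$. Let $w_t$ be the geodesic from $u_0$ to $u_T$ for $t\le T$, and let $w_t=u_t$ for $t\ge T$. On $[0,T]$ we have $u_t\le w_t\le\min(u_T,\psi+\Lambda t)$, the upper bound by convexity in $t$. So $w_t$ is a subgeodesic for $t>0$ by the gluing lemma, and $w_t\le u_t+\Lambda T$.

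By Kiselman's minimum principle \cite{Kis}, $w^*_\lambda:=\inf_{t>0}(w_t-\lambda t)$ is $\theta$-psh or identically $-\infty$. It is at most $\psi$, and at most $\psi_\lambda+\Lambda T\le\lambda g+O(1)$. Thus $w^*_\lambda-\lambda g$ is either $-\infty$ or a competitor for $P_\lambda\psi$, and $w^*_\lambda\le\psi_\lambda$. As $w_t$ is convex and increasing in $t$,
$$w_t=\sup_{\lambda\ge0}(w^*_\lambda+\lambda t)\le u_t.$$
So $u_t$ is a geodesic.

For $0<s<1$ the family $(1-s)u_t+sv_t$ is a subgeodesic. By (E3) the function
$$e_s(t):=\E((1-s)u_t+sv_t,\,u_t)$$
is convex on $[0,\infty)$. It is bounded, so $e_s(t)\le e_s(0)$. Divide by $s$ and let $s\to0$. By multilinearity $e_s(t)/s$ tends to $\int(v_t-u_t)\,\MA(u_t)$.
\end{proof}

\subsection{Two local lemmas}

The first lemma will let us pass to $t=\infty$. It is in the spirit of the slicing results of Bedford-Taylor \cite{BT2}.

\begin{lemma}\label{limit}
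Let $U$ and $W$ be bounded psh functions on $\{|\tau|<r_0\}\times\Omega$, where $\Omega\subseteq\C^n$ is open, and let $\chi\in C_c^\infty(\Omega)$. Write $U_\tau=U(\tau,\cdot)$, and put
$$H(\tau)=\int_\Omega\chi\,W_\tau\,(dd^cU_\tau)^n.$$
Then the mean of $H$ over $|\tau|=r$ tends to $H(0)$ as $r\to0$.
\end{lemma}

\begin{proof}
By linearity we may assume that $W\ge0$, and that $\chi$ is supported in a ball $B\Subset\Omega$, say the unit ball. Write $\chi=\chi_1-\chi_2$ with $\chi_i\ge0$ smooth and psh. Then $\chi W=W_1-W_2$, where
$$W_1=\tfrac12\big((\chi_1+W)^2+\chi_2^2\big),\qquad W_2=\tfrac12\big((\chi_2+W)^2+\chi_1^2\big)$$
are psh. Replace each $f\in\{U,W_1,W_2\}$ by $\max(f-M,A(|z|^2-1))$, choosing first $M$ and then $A$ large. This changes neither $W_1-W_2$, nor $dd^cU$ near the support of $\chi$. All three functions now equal $A(|z|^2-1)$ near $\partial B$. We have $H=H_1-H_2$, where
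$$H_i(\tau)=\int_BW_{i,\tau}\,(dd^cU_\tau)^n$$
is finite for every $\tau$. It suffices to show that $H_i$ is subharmonic.

Suppose first that the functions are smooth. They do not depend on $\tau$ near $\partial B$, so $dd^cH_i$ is the fibre integral of $dd^cW_i\wedge(dd^cU)^n\ge0$. In general, convolution and a regularized maximum give decreasing smooth psh approximations which still equal $A(|z|^2-1)$ near $\partial B$. Integration by parts shows that the corresponding integrals decrease. They converge to $H_i(\tau)$ for every $\tau$ by \cite{BT}. So $H_i$ is subharmonic.
\end{proof}

The second lemma is a variant of the formula in \cite{WN19,WN21} for the Monge-Amp\`ere measure in terms of the partial Legendre transform.

\begin{lemma}\label{legendre}
Let $B\subseteq\C^{n-1}$ be open. Let $F\le G$ be locally bounded psh functions on $\C^*\times B$ which depend on $z_1$ only through $x=\log|z_1|^2$. Put $F_\lambda(z')=\inf_x(F(x,z')-\lambda x)$, and similarly for $G$. Assume that $F_\lambda$ is locally bounded for each $\lambda$ in an open interval $J$. Then for $0\le\rho\in C_c^\infty(B)$,
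$$n\int_Jd\lambda\int_B\rho\,(G_\lambda-F_\lambda)(dd^cF_\lambda)^{n-1}\le\int_{\C^*\times B}\rho\,(G-F)(dd^cF)^n.$$
\end{lemma}

\begin{proof}
It is enough to integrate over a compact interval $J'\subset J$. Using the hypothesis at a point on each side of $J'$, and shrinking $B$, we get $F-\lambda x\ge\varepsilon|x|-C$ for $\lambda\in J'$.

Convolve $F$ and $G$ in the variables $(\log z_1,z')$ and add $j^{-1}(\sqrt{1+x^2}+|z'|^2)$. This gives smooth strictly psh functions $F^j\le G^j$ decreasing to $F$ and $G$. For $\lambda\in J'$ the function $F^j-\lambda x$ has a unique minimum point in $x$. It lies in an interval $[-R,R]$ independent of $j$, $\lambda$ and $z'$. At this point
$$F^j_x=\lambda,\qquad G^j-F^j\ge G^j_\lambda-F^j_\lambda,\qquad (F^j_\lambda)_{k\bar l}=F^j_{k\bar l}-F^j_{kx}F^j_{x\bar l}/F^j_{xx},$$
the last identity by implicit differentiation. Use $(\lambda=F^j_x,\ \vartheta=\arg z_1,\ z')$ as coordinates. The formula for a determinant in terms of a Schur complement gives
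$$(dd^cF^j)^n=n\,d\lambda\wedge\frac{d\vartheta}{2\pi}\wedge(dd^c_{z'}F^j_\lambda)^{n-1}.$$
Let $0\le\kappa(x)\le1$ be a test function equal to $1$ on $[-R,R]$. We obtain
$$n\int_{J'}d\lambda\int_B\rho\,(G^j_\lambda-F^j_\lambda)(dd^cF^j_\lambda)^{n-1}\le\int\kappa\rho\,(G^j-F^j)(dd^cF^j)^n.$$
The functions $F^j_\lambda$ and $G^j_\lambda$ are psh by \cite{Kis}, and they decrease to the locally bounded functions $F_\lambda$ and $G_\lambda$. By \cite{BT} the right-hand side converges, and so does the inner integral on the left for each $\lambda$. Fatou's lemma concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{onestep}}

Let $u$ be a K\"ahler potential for $\theta$ with analytic singularities, and let $\lambda_0$ be its generic Lelong number along $Y$. Any $\lambda\in I$ can be written as $\varepsilon\lambda_0+(1-\varepsilon)\lambda'$ with $0<\varepsilon<1$ and $\lambda'\in I$. Then
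$$\varepsilon(u-\lambda_0g)+(1-\varepsilon)P_{\lambda'}\psi$$
is a K\"ahler potential for $\theta-\lambda\eta$ which is not identically $-\infty$ on $Y$. So the restricted class is big. By Theorem \ref{demailly} there is such a potential $w$ with analytic singularities. Since $\psi$ has minimal singularities, $P_\lambda\psi\ge w-O(1)$.

Fix an open interval $J\Subset I$. Apply the above at its endpoints and use concavity. We find an analytic set $Z\not\supseteq Y$ outside which $P_\lambda\psi$ is locally bounded for all $\lambda\in J$.

Take a chart $\{|z_1|<1\}\times B$ in which $Y=\{z_1=0\}$ and $\theta=dd^cq$. The functions
$$\Psi_\lambda:=q+\lambda(g-\log|z_1|^2)+P_\lambda\psi$$
are psh or identically $-\infty$ there. For $z_1\ne0$ and $|\tau z_1|<1$ define
$$U(\tau,z):=\max_{0\le\lambda\le\Lambda}\big(\lambda\log|z_1|^2+\Psi_\lambda(\tau z_1,z')\big).$$
Define $W\ge U$ in the same way from $\varphi$. By Lemma \ref{envelope} these functions are upper semicontinuous, hence psh, including along $\tau=0$. They are locally bounded near $\{0\}\times\C^*\times(B\setminus Z)$. For $\tau\neq0$ and $t=-\log|\tau|^2$,
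\begin{equation}\label{rescale}
U(\tau,z)=(q+u_t)(\tau z_1,z'),\qquad W(\tau,z)=(q+v_t)(\tau z_1,z').
\end{equation}
The functions $F=U(0,\cdot)$ and $G=W(0,\cdot)$ depend on $z_1$ only through $|z_1|$. Legendre duality and Lemma \ref{envelope} give $F_\lambda=\Psi_\lambda(0,\cdot)$, and similarly for $G$. So on $B\setminus Z$, for $\lambda\in J$,
\begin{equation}\label{central}
G_\lambda-F_\lambda=R_\lambda\varphi-R_\lambda\psi,\qquad (dd^cF_\lambda)^{n-1}=\MA(R_\lambda\psi).
\end{equation}

Now take finitely many test functions $\rho_k\ge0$ on $Y\setminus Z$ with $\sum\rho_k\le1$, each supported in such a chart. We mark the functions belonging to the $k$th chart by an upper index. Let $0\le\kappa\le1$ be a test function on $\C^*$. As $\tau\to0$, the supports of the functions $\rho_k(z')\kappa(z_1/\tau)$ on $X$ shrink into $Y$. By uniform continuity their sum is at most $1+o(1)$. Thus (\ref{rescale}) and Lemma \ref{rays} give
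$$\sum_k\int\rho_k(z')\kappa(z_1)\,(W^k_\tau-U^k_\tau)(dd^cU^k_\tau)^n\le(1+o(1))\int_X(\varphi-\psi)\,\MA(\psi).$$
Average over $|\tau|=r$ and let $r\to0$, using Lemma \ref{limit}. Then let $\kappa$ increase to $1$. We get
$$\sum_k\int\rho_k\,(G^k-F^k)(dd^cF^k)^n\le\int_X(\varphi-\psi)\,\MA(\psi).$$
By Lemma \ref{legendre} and (\ref{central}), the left-hand side is at least
$$n\int_Jd\lambda\int_Y\Big(\sum_k\rho_k\Big)(R_\lambda\varphi-R_\lambda\psi)\,\MA(R_\lambda\psi).$$
Let $\sum\rho_k$ increase to $1$ on $Y\setminus Z$, recalling that $\MA(R_\lambda\psi)$ does not charge $Z\cap Y$. Finally let $J$ increase to $I$. \qed

\section{Proof of main theorem}\label{proofmain}

The metrics $R_\lambda\psi$ need not have minimal singularities on $Y$. The induction must therefore cover all singularity types.

\begin{proposition}\label{tangent}
If $\psi\le\varphi\le\psi+C$ are psh metrics on a big class, then
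\begin{equation}\label{T}
n!\int_{\Dh(\psi)}(\ch[\psi]-\ch[\varphi])\,da\le\int_X(\varphi-\psi)\,\MA(\psi).
\end{equation}
\end{proposition}

\begin{proof}
For $n=0$ both sides equal $\varphi-\psi$. Assume the proposition in dimension $n-1$.

Suppose first that $\psi$ has minimal singularities. By (\ref{recursion}) and Fubini's theorem, the left-hand side of (\ref{T}) equals
$$n\int_Id\lambda\ (n-1)!\int_{\Dh(R_\lambda\psi)}\big(\ch_Y[R_\lambda\psi]-\ch_Y[R_\lambda\varphi]\big)\,da'.$$
The induction hypothesis and Proposition \ref{onestep} now give (\ref{T}).

In the general case fix $k>0$. For $j\ge k$ let
$$f=\max(\psi,V-k),\qquad\varphi_j=\max(\varphi,V-j),\qquad\psi_j=P(\min(\varphi_j,f)).$$
Then $\psi_j\le\varphi_j$ have minimal singularities. As $j\to\infty$, $\varphi_j$ decreases to $\varphi$ and $\psi_j$ decreases to $\psi^k:=P(\min(\varphi,f))\ge\psi$. Put
$$h:=\max(\varphi,f)-f=\varphi_j-\min(\varphi_j,f),\qquad 0\le h\le C.$$
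Since $\Dh(\psi)\subseteq\Dh(\psi_j)$, the case already proved and (E2) give
$$n!\int_{\Dh(\psi)}(\ch[\psi_j]-\ch[\varphi_j])\,da\le\int_Xh\,\MA(\psi_j).$$
The function $h$ vanishes outside the plurifine open set $\{\psi>V-k-C\}$. So in the last integral we may replace $\psi_j$ by $\max(\psi_j,V-k-C)$, and the same holds for $\psi^k$. By (E1), Lemma \ref{envelope}(2) and Fatou's lemma,
$$n!\int_{\Dh(\psi)}(\ch[\psi^k]-\ch[\varphi])\,da\le\int_Xh\,\MA(\psi^k).$$

On the plurifine open set $O_k=\{\psi>V-k\}$ we have $\psi^k=f=\psi$. Hence $h=\varphi-\psi$ and $\MA(\psi^k)=\MA(\psi)$ there. Since $\psi\le\psi^k\le\psi+C$, the two measures have the same total mass. Thus they give the same mass to $X\setminus O_k$, and
$$\int_Xh\,\MA(\psi^k)\le\int_X(\varphi-\psi)\,\MA(\psi)+C\int_{X\setminus O_k}\MA(\psi).$$
As $k\to\infty$ the sets $X\setminus O_k$ decrease to a pluripolar set, so the last term tends to zero. Also $\psi^k$ decreases to $\psi$, so $\ch[\psi^k]$ increases to $\ch[\psi]$. This proves (\ref{T}).
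\end{proof}

Apply (\ref{T}) to $V$ and $V+1$. With (\ref{inclusion}) and Theorem \ref{volume} we get
\begin{equation}\label{full}
\vol(\xi)=n!\,\vol(\Delta(\xi))\le n!\,\vol(\Dh(V))\le\vol(\xi).
\end{equation}
Every $\Dh(\psi)$ is contained in $\Dh(V)$. By Proposition \ref{agree} it therefore differs from $D(\psi)=\Dh(\psi)\cap\Delta(\xi)^\circ$ by a null set. From now on we drop the hats.

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $\psi^s=(1-s)\psi+s\varphi$. Apply (\ref{T}) to the pairs $\psi^{i/N},\psi^{(i+1)/N}$ and add:
\begin{equation}\label{riemann}
n!\int_{D(\psi)}(c[\psi]-c[\varphi])\,da\le\frac1N\sum_{i=0}^{N-1}\int_X(\varphi-\psi)\,\MA(\psi^{i/N}).
\end{equation}
By (\ref{path}) the right-hand side tends to $\E(\varphi,\psi)$. The last assertion is the case $\varphi=\psi+1$.
\end{proof}

\begin{proposition}\label{criterion}
Let $\varphi$ be a psh metric with $n!\,\vol(D(\varphi))=\int_X\MA(\varphi)$. Then for all psh $\psi\le\varphi+O(1)$,
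$$\E(\psi,\varphi)=n!\int_{D(\varphi)}(c[\varphi]-c[\psi])\,da.$$
\end{proposition}

\begin{proof}
Both $D$ and the total mass are the same for all psh metrics of the form $\varphi+O(1)$. For two such metrics, adding a constant to the larger one changes both sides of (\ref{T}) by the same amount, by hypothesis. So (\ref{T}) holds for every pair of them, ordered or not. If $\psi=\varphi+O(1)$, then (\ref{riemann}) gives
$$n!\int_{D(\varphi)}(c[\psi]-c[\varphi])\,da\le\E(\varphi,\psi).$$
The same holds with $\psi$ and $\varphi$ exchanged. Both sides are antisymmetric, so they are equal.

For general $\psi$ apply this to $\max(\psi,\varphi-t)$. The integrands are bounded above, and by Lemma \ref{envelope}(2) they decrease to $c[\varphi]-c[\psi]$ as $t\to\infty$. We conclude by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The transforms do not change when we replace $\psi$ and $\varphi$ by $P(\psi)$ and $P(\varphi)$. If $P(\psi)\equiv-\infty$, both sides of (\ref{formula}) are $-\infty$. Otherwise note that $P(\varphi)$ has minimal singularities, so $D(P(\varphi))=\Delta(\xi)^\circ$. By (\ref{full}) we can apply Proposition \ref{criterion}.
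\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
The function $c[\psi]-c[V]$ is bounded below, so the first assertion is Theorem \ref{main} with $\varphi=V$. By definition
$$d_1(\psi,\varphi)=\E(\psi,V)+\E(\varphi,V)-2\E(P(\min(\psi,\varphi)),V).$$
By Theorem \ref{main} this equals $n!\int(2c[\min(\psi,\varphi)]-c[\psi]-c[\varphi])\,da$. It remains to note that $c[\min(\psi,\varphi)]\ge\max(c[\psi],c[\varphi])$, with equality if $\psi\le\varphi$.
\end{proof}

\section{Prescribed singularities}\label{sing}

We now prove Theorem \ref{prescribed}. One direction of part (1) is Proposition \ref{criterion}. The other follows by taking $\psi=\varphi+1$.

\subsection{Singularities of H\"older type}

Let $\varphi=\rho+O(1)$ with $e^\rho$ H\"older continuous. Such singularities were studied by means of Demailly approximation in \cite{RW2}. We may assume that $\varphi\le\rho\le0$. By Theorem \ref{ineq} we only have to show that $n!\,\vol(D(\varphi))\ge\int\MA(\varphi)$, so we may also assume that this mass is positive. A psh metric of positive mass lies above some K\"ahler potential $\chi$ \cite[Proposition 3.6]{DX}.

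Put $w=(1-\varepsilon)\varphi+\varepsilon\chi\le\rho$. Let $\delta$ be a small positive rational number. Lemma \ref{reg} with $g=0$ shows that for large $m$
$$u_0:=w^{(m)}/(1-\delta)\le\varphi+O(1).$$
For small $\delta$ and large $m$ this is a K\"ahler potential for $\theta$ with gentle analytic singularities. The convex set $\Dh(\varphi)$ contains $\nu(u)$ for every $u\le u_0+O(1)$ with analytic singularities. By Theorem \ref{volume} and the monotonicity theorem,
$$n!\,\vol(D(\varphi))\ge\int_X\MA(u_0)\ge\int_X\MA\Big(\frac w{1-\delta}\Big).$$
Since $w$ is a K\"ahler potential, $\theta\le A\theta_w$ for some $A$ independent of $\delta$. Hence
$$\theta_{w/(1-\delta)}\ge(1-A\delta)\theta_w\ge(1-A\delta)(1-\varepsilon)\theta_\varphi.$$
By multilinearity the last integral is at least $(1-A\delta)^n(1-\varepsilon)^n\int\MA(\varphi)$. Letting $\delta\to0$ and then $\varepsilon\to0$ proves part (2).

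\subsection{A counterexample}

Let $X=\mathbb P^1$, let $\theta$ be the Fubini-Study form of mass one, and let $p=0$. Put
$$G_y(z)=\log\frac{|z-y|^2}{(1+|z|^2)(1+|y|^2)}\le0,$$
so that $\theta+dd^cG_y$ is the Dirac mass at $y$. Take $g=G_0$, so that $\eta=\theta$ and $\Delta(\xi)=[0,1]$. Choose points $y_j\ne0$, $j\geq1$, so close to $0$ that $u_j:=2^{-j}G_{y_j}$ satisfies $u_j(0)\le-j$.

Let $a\in[0,1]$, and let $w$ be $(1-a)\theta$-psh with $w+ag\le u_j$. Then $w$ has Lelong number at least $2^{-j}$ at $y_j$, so $w-u_j$ is $\theta$-psh. It is at most the integrable function $-g$, and hence bounded above by an absolute constant $C$. So $w(0)\le C-j$, which means that $\ch[u_j]\ge j-C$ on $[0,1]$.

By Lemma \ref{envelope} the functions $\ch[\max(u_j,-t)]$ are lower semicontinuous on $[0,1]$ and increase to $\ch[u_j]$. By compactness there is a $t_j$ with $\ch[\max(u_j,-t_j)]>j-C-1$ on $[0,1]$. Define
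$$\varphi:=\sum_{j\ge1}\max(u_j,-t_j).$$
The $j$th term is bounded and $2^{-j}\theta$-psh, and the series converges in $L^1$. So $\varphi$ is psh, and by multilinearity $\int\MA(\varphi)\ge\sum2^{-j}=1$. But $\varphi$ lies below each term, so $c[\varphi]\equiv+\infty$. This proves part (3). It also shows that full mass, unlike finite energy, does not ensure that the transform is finite.

\section{Previous results}\label{previous}

Let $X$ be projective, and let $\theta$ be the curvature of a smooth metric $h_0$ on a big line bundle $L$. Choose coordinates at $p$ with $Y_i=\{z_1=\dots=z_i=0\}$, scaled so that $g_i-\log|z_i|^2$ vanishes at $p$. Choose a local frame of $L$ of norm one at $p$. Other scalings change the transform of \cite{WN14} by an affine function independent of the metric.

Let $\psi$ be continuous, and denote that transform by $c_L[\psi]$. By definition, $c_L[\psi](a)$ is the limit of
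$$\frac1k\log\inf\Big\{\sup_X|s|^2e^{-k\psi}:\ s\in H^0(kL),\ s=z^{ka(k)}+\text{higher order terms}\Big\}$$
for $a(k)\to a$, the order being lexicographic. By \cite[Section 7]{WN14} the supremum may be replaced by the integral against a smooth volume form. The next proposition completes the proof of Theorem \ref{transform}.

\begin{proposition}
We have $c_L[\psi]=c[\psi]$ on $\Delta(L)^\circ$.
\end{proposition}

\begin{proof}
Both functions are continuous, so let $a$ be rational. We consider those $k$ for which $ka$ is integral. If $s=z^{ka}+\text{higher order terms}$, then $k^{-1}\log|s|^2$ is monic with exponent $a$. Hence $c[\psi](a)\le c_L[\psi](a)$.

For the converse we use the Ohsawa-Takegoshi theorem in the following form \cite{Dem2}. Let $N$ be a smooth hypersurface in a projective manifold $M$, and let $A$ be a line bundle with a smooth metric of sufficiently positive curvature. There is a constant $C$ such that, for every line bundle $K$ with a possibly singular metric of semipositive curvature, every $L^2$ holomorphic section of $K+A$ on $N$ extends to $M$, with its squared $L^2$-norm multiplied by at most $C$. Fix $A$ on $X$ which works for all the pairs $Y_i\subset Y_{i-1}$, and a frame of $A$ of norm one at $p$.

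Let $(w_i)$ be an $a$-chain below $\psi$ with $w_n(p)>-\infty$. Put $K_0=kL$ and $K_i=K_{i-1}|_{Y_{i-1}}-ka_i\mathcal O(Y_i)$. The induced smooth metric on $K_i$, multiplied by $e^{-kw_i}$, has semipositive curvature. Start with a vector $f_n\in(K_n+A)_p$ of norm one in the smooth metric. Given $f_i$ on $Y_i$, extend it to a section $\tilde f_i$ of $K_i+A$ on $Y_{i-1}$, and set $f_{i-1}=s_i^{ka_i}\tilde f_i$. Since $w_i+a_ig_i\le w_{i-1}$,
$$\int_{Y_{i-1}}|f_{i-1}|^2e^{-kw_{i-1}}\le\int_{Y_{i-1}}|\tilde f_i|^2e^{-kw_i}\le C\int_{Y_i}|f_i|^2e^{-kw_i}.$$
We arrive at $f_0\in H^0(X,kL+A)$ with $\int_X|f_0|^2e^{-k\psi}\le C^ne^{-kw_n(p)}$. Its lowest term is $z^{ka}$, up to a factor of modulus one.

Since $L$ is big, $k_0L-A$ has a nonzero section for some $k_0$, say with lowest term $z^b$. Multiplying $f_0$ by it gives a section of $(k+k_0)L$ with lowest term $z^{ka+b}$, whose squared $L^2$-norm is $O(e^{-kw_n(p)})$. Letting $k\to\infty$ we get $c_L[\psi](a)\le-w_n(p)$. By Proposition \ref{agree}, $c_L[\psi](a)\le c[\psi](a)$.
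\end{proof}

Thus formula (\ref{old}) is the case of Theorem \ref{main} in which $X$ is projective, $\xi=c_1(L)$ and both metrics are continuous.

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).

\bibitem{BT2} E. Bedford and B. A. Taylor, \emph{Plurisubharmonic functions with logarithmic singularities}, Ann. Inst. Fourier 38 (1988).

\bibitem{BB} R. Berman and S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010).

\bibitem{BC} S. Boucksom and H. Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011).

\bibitem{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).

\bibitem{CM} H. Chen and C. Maclean, \emph{Distribution of logarithmic spectra of the equilibrium energy}, Manuscripta Math. 146 (2015).

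\bibitem{CT} T. Collins and V. Tosatti, \emph{An extension theorem for K\"ahler currents with analytic singularities}, Ann. Fac. Sci. Toulouse Math. 23 (2014).

\bibitem{DDL1} T. Darvas, E. Di Nezza and C. H. Lu, \emph{On the singularity type of full mass currents in big cohomology classes}, Compos. Math. 154 (2018).

\bibitem{DDL2} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity}, Anal. PDE 11 (2018).

\bibitem{DDL3} T. Darvas, E. Di Nezza and C. H. Lu, \emph{$L^1$ metric geometry of big cohomology classes}, Ann. Inst. Fourier 68 (2018).

\bibitem{DRWXZ} T. Darvas, R. Reboulet, D. Witt Nystr\"om, M. Xia and K. Zhang, \emph{Transcendental Okounkov bodies}, arXiv:2309.07584.

\bibitem{DX} T. Darvas and M. Xia, \emph{The volume of pseudoeffective line bundles and partial equilibrium}, Geom. Topol. 28 (2024).

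\bibitem{Dem} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

\bibitem{Dem2} J.-P. Demailly, \emph{On the Ohsawa-Takegoshi-Manivel $L^2$ extension theorem}, in Complex analysis and geometry, Progr. Math. 188, Birkh\"auser, 2000.

\bibitem{Deng} Y. Deng, \emph{Transcendental Morse inequality and generalized Okounkov bodies}, arXiv:1503.00112.

\bibitem{JR} C. Jin and Y. A. Rubinstein, \emph{Chebyshev potentials, Fubini-Study metrics, and geometry of the space of K\"ahler metrics}, arXiv:2210.13802.

\bibitem{KK} K. Kaveh and A. Khovanskii, \emph{Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012).

\bibitem{Kis} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).

\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

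\bibitem{NPSWZ} J. Ning, K. Pang, H. Sun, Z. Wang and X. Zhou, \emph{On the extension of K\"ahler currents on compact reduced complex spaces}, arXiv:2608.01330.

\bibitem{RW} J. Ross and D. Witt Nystr\"om, \emph{Analytic test configurations and geodesic rays}, J. Symplectic Geom. 12 (2014).

\bibitem{RW2} J. Ross and D. Witt Nystr\"om, \emph{Envelopes of positive metrics with prescribed singularities}, Ann. Fac. Sci. Toulouse Math. 26 (2017).

\bibitem{WN14} D. Witt Nystr\"om, \emph{Transforming metrics on a line bundle to the Okounkov body}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), arXiv:0903.5167.

\bibitem{WN18} D. Witt Nystr\"om, \emph{Canonical growth conditions associated to ample line bundles}, arXiv:1509.05528.

\bibitem{WN19} D. Witt Nystr\"om, \emph{Monotonicity of non-pluripolar Monge-Amp\`ere masses}, Indiana Univ. Math. J. 68 (2019).

\bibitem{WN21} D. Witt Nystr\"om, \emph{Deformations of K\"ahler manifolds to normal bundles and restricted volumes of big classes}, arXiv:2103.03660.

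\bibitem{Xia} M. Xia, \emph{Partial Okounkov bodies and Duistermaat-Heckman measures of non-Archimedean metrics}, arXiv:2112.04290.

\bibitem{Xia2} M. Xia, \emph{Singularities in global pluripotential theory}, arXiv:2611.33697.

\bibitem{Yuan} X. Yuan, \emph{On volumes of arithmetic line bundles II}, arXiv:0909.3680.

\end{thebibliography}

\end{document}
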